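# Frame definability and Lindström's theorem for first-order modal logic: two variables, varying domains, and no Tarski union property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zoghifard and Pourmahdian proved a Goldblatt–Thomason theorem for first-order modal logic (FML) with constant domains. We show that two variables and unary predicates suffice for it, without equality or constants, and that one variable does not. We show that their theorem fails for varying and for expanding domains, and we give the exact replacement. We also remove the Tarski union property from their Lindström theorem. Bisimulation invariance and compactness for sets of size $2^{\aleph_0}$ characterize FML, and for varying domains this cardinal is optimal. The same proof removes the Tarski union property from the Otto–Piro theorems for the global modality and the guarded fragment.

## 1. Introduction

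In a first-order Kripke model, the quantifiers at a world $u$ range over a nonempty set $D_u$. We consider four semantics:

- *constant* domains;
- *shrinking* domains, where $uRv$ implies $D_u\supseteq D_v$;
- *expanding* domains, where $uRv$ implies $D_u\subseteq D_v$;
- *varying* domains, with no restriction.

A set of sentences *defines*, in a given semantics, the class of frames on which all its members are valid. A class of frames is *elementary* if it is axiomatized by a first-order theory. We call it *closed* if it is closed under bounded morphic images, generated subframes and disjoint unions.

### Previous results

By the Goldblatt–Thomason theorem [7], an elementary class is definable in propositional modal logic iff it is closed and reflects ultrafilter extensions. Zoghifard and Pourmahdian [15] proved that, with constant domains, an elementary class is FML-definable iff it is closed. Their proof uses equality, constants, a binary predicate and unboundedly many variables. They ask what happens with varying domains.

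They also give two Lindström theorems. With constant domains, FML is maximal among countably compact, bisimulation-invariant logics with relativization and other closure properties. With varying domains, it is maximal among compact, bisimulation-invariant logics with the Tarski union property (TUP). They ask for a varying-domain version of the first theorem.

Related results have similar extra hypotheses. Van Benthem's theorem for basic modal logic [3] assumes relativization. Otto and Piro [12] assume TUP for the global modality and the guarded fragment, as does [10] for intuitionistic first-order logic. The $k$-variable fragments are treated for $k>2$ in [4], and under the assumption of Łoś's theorem in [8]. See [11] for a recent survey.

### New results

Call a sentence *monadic two-variable* if it uses only the variables $x,y$ and unary predicates, with no equality and no constants.

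**Theorem A.**

1. With constant or shrinking domains, an elementary class is closed iff it is definable by monadic two-variable sentences.
2. With constant domains, every FML-definable class, elementary or not, is definable by monadic two-variable sentences.
3. With constant or shrinking domains, every finitely axiomatizable closed class is defined by a single two-variable sentence, using unary predicates and one binary predicate.
4. Some finitely axiomatizable closed class is not definable with constant domains by one-variable sentences, even if equality, constants and predicates of all arities are allowed.

The next theorem answers the question about varying domains. It uses *limit images*, a generalization of bounded morphic images defined in Section 5.

**Theorem B.**

1. Let $K$ be a class of frames closed under ultraproducts, for example an elementary class. The following are equivalent:
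   - $K$ is definable with varying domains;
   - $K$ is definable with expanding domains;
   - $K$ is closed under limit images, generated subframes and disjoint unions.
2. The class axiomatized by $\forall x\exists y\forall z(Rxz\to Rzy)$ is closed, but is not definable with varying or expanding domains.

For the last theorem, an *abstract extension of FML* is a logic on pointed models that contains FML and is closed under negation, and in which the truth of each sentence depends only on the reduct to a finite signature. It is *$\kappa$-compact* if every finitely satisfiable set of at most $\kappa$ sentences is satisfiable. Put $\mathfrak c=2^{\aleph_0}$.

**Theorem C.**

1. In each of the four semantics, every $\mathfrak c$-compact, bisimulation-invariant abstract extension of FML is equivalent to FML.
2. With varying domains, FML has a proper bisimulation-invariant extension that is $\kappa$-compact for every $\kappa<\mathfrak c$. This extension is closed under Boolean connectives, quantifiers, modalities and renaming.

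Part 1 assumes neither TUP, relativization nor renaming. Corollary 5 gives its analogues for four other logics. We do not settle whether countable compactness together with relativization suffices for varying domains.

**Sources of ideas.** Naming worlds by individuals comes from [15]. Coding a binary relation by $\Diamond(Px\wedge Qy)$ is Kripke's trick [9], and saving variables by coding tuples is in the spirit of [14]. Obtaining saturation of a reduct from an expansion is a classical idea in first-order model theory; see [1] and [13, Ch. VI].

## 2. Conventions

For a frame $F=(W,R)$, let $R(u)$ be the set of successors of $u$, and let $F_w$ be the subframe generated by $w$. The ball $B_n(w)$ consists of the worlds reachable from $w$ in at most $n$ steps, with the induced relation. Put $\Box^{\le n}\varphi=\bigwedge_{0\le i\le n}\Box^i\varphi$, and define $\Diamond^{\le n}$ dually.

A model on $F$ consists of a set $D$, nonempty sets $D_u\subseteq D$, a relation on $D$ for each predicate and world, and an element of $D$ for each constant. Equality is identity. Constant domain means that $D_u=D$ for all $u$.

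In [15] it is also required that $D=\bigcup_uD_u$. We omit this, since it would make $\exists x(x=c)$ valid with varying domains on one-point frames but not on their disjoint unions. The change affects neither constant domains nor constant-free sentences, and Theorem C holds under either convention.

Frame definability refers to a countable signature with infinitely many symbols of each kind. Nullary predicates can be simulated by sentences $\exists xPx$.

We also regard models as two-sorted first-order structures, and write $\varphi^{st}(z,\bar x)$ for the standard translation of $\varphi(\bar x)$ at the world $z$. This provides compactness, ultraproducts and the Löwenheim–Skolem theorem for FML.

In all four semantics, definable classes are closed. A countermodel can be pulled back along a bounded morphism, and it can be restricted to a generated subframe containing the refuting world. A countermodel on $F_w$ extends to $F$: give the other worlds the domain $D_w$ in the expanding case, and $D$ in the other cases.

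## 3. Two variables suffice

Let $n\ge1$. An *$n$-morphism* from a pointed frame $(G,v)$ to a pointed frame $(A,a)$ is a map $f:B_n(v)\to A$ such that $f(v)=a$ and
$$f[R(u)]=R(f(u))\qquad\text{for all }u\in B_{n-1}(v).$$
Suppose we pull a constant-domain model on $A$ back along $f$, interpreting predicates arbitrarily outside $B_n(v)$. By induction, a formula of modal depth $r\le n$ has the same truth value at $u\in B_{n-r}(v)$ as at $f(u)$.

**Lemma 1.** Let $\theta(z)$ be a first-order formula, with equality, in a finite relational signature containing $R$. Let $w$ be a world of $F$, and suppose that some expansion of $B_n(w)$ satisfies $\theta(w)$. Then there is a monadic two-variable sentence $\chi$ such that:

(a) $\chi$ holds at $w$ in some constant-domain model on $F$;

(b) if $\chi$ holds at $v$ in a shrinking-domain model on $G$, then there are a structure $A\models\theta(a)$ and an $n$-morphism $(G,v)\to(A,a)$.

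*Proof.* Write $B=B_n(w)$.

**Case 1: $B$ is finite.** For $b\in B$, let $p_b$ be $\exists xP_bx$. Let $\chi$ be the conjunction of:

- $p_w$ and $\Box^{\le n}(\text{exactly one }p_b\text{ holds})$;
- $\Box^{\le n-1}(p_b\to\Diamond p_c)$, for $b,c\in B$ with $bRc$;
- $\Box^{\le n-1}(p_b\to\neg\Diamond p_c)$, for the other pairs $b,c\in B$.

For (a), make $p_b$ true exactly at $b$. For (b), let $A$ be the given expansion of $B$, and send $u$ to the unique $b$ such that $p_b$ holds at $u$.

**Case 2: $B$ is infinite.** Choose $k\ge2$ so that all arities are at most $k$ and $\theta$ uses only the variables $z=z_1,\dots,z_k$. Individuals will code $k$-tuples of worlds.

Take unary predicates $P_1,\dots,P_k,L_1,L_2,O$, and a unary predicate $U_E$ for each relation symbol $E$. Abbreviate
$$x_i\approx y_j\ :=\ \Diamond^{\le n}(P_ix\wedge P_jy),$$
and similarly $x_i\approx x_j$. The subscripts belong to the abbreviation; the only variables are $x$ and $y$.

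Translate each first-order formula $\alpha(z_1,\dots,z_k)$ into a formula $\alpha^*(x)$. The translation commutes with Boolean connectives, and
$$
\begin{aligned}
(z_i=z_j)^*&:=\ x_i\approx x_j,\\
E(z_{i_1},\dots,z_{i_r})^*&:=\ \exists y\Big(U_Ey\wedge\bigwedge_{l\le r}x_{i_l}\approx y_l\Big),\\
(\exists z_i\alpha)^*&:=\ \exists y\Big(\alpha^*(y)\wedge\bigwedge_{j\ne i}x_j\approx y_j\Big).
\end{aligned}
$$
Here $\alpha^*(y)$ is obtained by interchanging $x$ and $y$ throughout. Put $\rho(x)=R(z_1,z_2)^*$.

Let $\chi$ be the conjunction of the following sentences, for all $i,j\le k$:
$$
\begin{gathered}
\forall x\,\Diamond^{\le n}P_ix,\qquad \Box^{\le n}\exists xP_1x,\\
\forall x\forall y\big(x_i\approx y_j\to\Box^{\le n}(P_ix\leftrightarrow P_jy)\big);
\end{gathered}\tag{1}
$$
$$
\begin{gathered}
\forall x\forall y\,\Diamond^{\le n}(L_1x\wedge L_2y),\qquad \Box^{\le n}\exists xOx,\\
\forall x\forall y\big(\Diamond^{\le n}(L_1x\wedge Oy)\to x_1\approx y_1\big),\\
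\forall x\forall y\Big(\Diamond^{\le n}(L_2x\wedge Oy)\to\bigwedge_{l<k}x_l\approx y_{l+1}\Big);
\end{gathered}\tag{2}
$$
$$
\begin{gathered}
\forall x\big(\Diamond^{\le n-1}(P_1x\wedge\Diamond P_2x)\to\rho(x)\big),\\
\forall x\big(\rho(x)\to\Box^{\le n-1}(P_1x\to\Diamond P_2x)\big);
\end{gathered}\tag{3}
$$
$$\exists x\,(P_1x\wedge\theta^*(x)).\tag{4}$$

*Proof of (b).* Since domains shrink, $D_u\subseteq D_v$ for all $u\in B_n(v)$. For $d\in D_v$ put
$$c_i(d)=\{u\in B_n(v):P_id\text{ holds at }u\},\qquad t(d)=(c_1(d),\dots,c_k(d)).$$
By (1), the sets $c_i(d)$ are the blocks of a partition $A$ of $B_n(v)$, and every block has the form $c_1(d)$. At $v$, the formula $x_i\approx y_j$ holds of $(d,e)$ iff $c_i(d)=c_j(e)$.

We claim that $t:D_v\to A^k$ is onto. Given $d,d'\in D_v$, use (2) to find a world of $B_n(v)$ where $L_1d$ and $L_2d'$ hold, and an individual $e\in D_v$ satisfying $O$ there. The last two sentences of (2) give
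$$t(e)=(c_1(d),c_1(d'),\dots,c_{k-1}(d')).$$
So the range of $t$ is closed under prefixing any block and dropping the last coordinate. Applying this $k$ times proves the claim.

Make $A$ a structure by setting, for $E$ of arity $r$,
$$E^A=\{(c_1(e),\dots,c_r(e)):e\in D_v,\ U_Ee\text{ holds at }v\}.$$
Induction on $\alpha$, using the claim in the quantifier step, gives
$$\alpha^*(d)\text{ holds at }v\iff A\models\alpha(t(d)).\tag{5}$$

Let $f(u)$ be the block containing $u$. Fix $u\in B_{n-1}(v)$ and $c\in A$, and choose $d$ such that $t(d)$ begins with $(f(u),c)$. By (3) and (5), $u$ has a successor in $c$ iff $A\models R(f(u),c)$. Thus $f$ is an $n$-morphism. By (4) and (5), $A\models\theta(f(v))$.

*Proof of (a).* Let $D=B^k$. Make $P_id$ true exactly at the world $d_i$. Make $U_Ed$ true iff $E(d_1,\dots,d_r)$ holds in the given expansion.

Since $B$ is infinite, there is a surjection $g:B\to D^2$. At a world $u$ with $g(u)=(d,d')$, put
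$$L_1=\{d\},\qquad L_2=\{d'\},\qquad O=\{(d_1,d'_1,\dots,d'_{k-1})\}.$$
Then (1) and (2) hold at $w$. The blocks are singletons, and the structure $A$ constructed above is the given expansion of $B$. The proof of (5) used only (1) and (2), so (5) applies and yields (3) and (4). ∎

A first-order frame formula is *bounded* if it is built from atoms using Boolean connectives and quantifiers $\exists y(Rxy\wedge\cdots)$, where $x,y$ are distinct variables. A bounded formula $\theta(z)$ of quantifier depth at most $n$ has the same truth value at $w$ in $F$, in $F_w$ and in $B_n(w)$.

**Proof of Theorem A(1).** Let $K$ be elementary and closed. Let $\Lambda$ be the set of monadic two-variable sentences valid on $K$ with shrinking domains. Suppose $F$ validates $\Lambda$ with constant domains. We show that $F\in K$, which settles both semantics.

Take an $\omega$-saturated $F^*\succeq F$ and any $w\in F^*$. Let $\Theta(z)$ be the set of bounded formulas true of $w$.

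Let $\theta\in\Theta$, and let $n$ exceed its quantifier depth. Some world of $F$ satisfies $\theta$, so Lemma 1 gives a sentence $\chi$ satisfiable on $F$. Hence $\neg\chi\notin\Lambda$, and $\chi$ is satisfiable on a frame in $K$. By Lemma 1(b), that frame has an $n$-morphism to a pointed frame satisfying $\theta$.

For each $n$, being an $n$-morphism is a first-order property of a pair of pointed frames with a map between them. By compactness, there are $G\in K$, a world $v\in G$, a frame $A\models\Theta(a)$ and a map $f:G\to A$ that restricts to an $n$-morphism $(G,v)\to(A,a)$ for every $n$. Then $H=A_a$ is a bounded morphic image of $G_v$. So $H\in K$ and $H\models\Theta(a)$. Take an $\omega$-saturated $H^*\succeq H$. Both $H^*$ and $H^*_a$ belong to $K$.

Consider the pairs of tuples $(w,\bar b)$ from $F^*_w$ and $(a,\bar c)$ from $H^*_a$ that satisfy the same bounded formulas. These form a back-and-forth system. Indeed, any $b\in F^*_w$ is reachable from $w$ in some number $m$ of steps. For bounded $\beta$, the statement "some world reachable from $z$ in $m$ steps satisfies $\beta$" is equivalent to a bounded formula. Saturation therefore gives a matching element reachable from $a$ in $m$ steps. The other direction is symmetric.

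It follows that $F^*_w\equiv H^*_a$, so $F^*_w\in K$ for every $w$. The frame $F^*$ is a bounded morphic image of the disjoint union of the $F^*_w$. Hence $F^*\in K$, and so $F\in K$. ∎

**Proof of Theorem A(2).** Let $K$ be definable and let $F\notin K$. It suffices to find a monadic two-variable sentence satisfiable on $F$ but on no frame in $K$.

Some defining sentence $\varphi$ fails at a world $w$ in a model on $F$. Let $n$ exceed the modal depth of $\varphi$. Then $\varphi$ still fails at $w$ in the restriction of the model to $B=B_n(w)$.

If $B$ is finite, let $\theta(z)$ describe $(B,w)$ up to isomorphism. If $B$ is infinite, the Löwenheim–Skolem theorem lets us assume $|D|\le|B|$, and hence $D\subseteq B$. The model is then coded by finitely many relations on $B$, with constants coded as singletons. Let $\theta(z)$ say that these relations code a constant-domain model in which $\varphi$ fails at $z$.

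In both cases, $A\models\theta(a)$ implies that $\varphi$ can be refuted at $a$ on the frame of $A$. Take $\chi$ from Lemma 1. If $\chi$ is satisfiable on $G$, we can pull such a countermodel back along an $n$-morphism. Thus $G$ refutes $\varphi$, and $G\notin K$. ∎

**Proof of Theorem A(3).** We use van Benthem's preservation theorem [2, Theorem 15.15]; see also [6]. It states that a first-order sentence whose class of frames is closed is equivalent to some $\forall z\,\alpha(z)$, where $\alpha$ is built from atoms, $\top$ and $\bot$ using $\wedge$, $\vee$ and bounded existential and universal quantifiers.

Let $n$ exceed the quantifier depth of $\alpha$. Form $\chi$ as in Case 2 of Lemma 1 for $\theta=\neg\alpha$, but replace (2) by
$$\forall x\,\Box^{\le n}\exists y(Sxy\wedge P_1y),\qquad
\forall x\forall y\Big(\Diamond^{\le n}Sxy\to\bigwedge_{l<k}x_l\approx y_{l+1}\Big).$$
These sentences also close the range of $t$ under prefixing a block and dropping the last coordinate, so (b) still holds. For (a), let $Sde$ hold iff $e_{l+1}=d_l$ for all $l<k$. This works for finite balls too, so $\chi$ depends only on $\alpha$ and $n$.

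Thus $\chi$ is satisfiable wherever $\alpha$ fails. Conversely, an induction on formulas shows that $n$-morphisms preserve $\alpha$, so $\alpha$ fails wherever $\chi$ is satisfiable. Hence $\neg\chi$ defines the class. ∎

## 4. One variable does not suffice

We use two facts about finite graphs. There are triangle-free graphs of arbitrarily large chromatic number. By Folkman's vertex theorem [5], for every graph $J$ and every $m$ there is a graph with the same clique number as $J$ in which every $m$-colouring of the vertices yields a monochromatic copy of $J$.

**Proof of Theorem A(4).** Let $K$ be axiomatized by
$$\forall x\Big[\exists y(Rxy\wedge Ryx)\ \vee\ \exists y_1\dots y_4\Big(\bigwedge_iRxy_i\wedge\bigwedge_{i\ne j}Ry_iy_j\Big)\Big].$$
The bracketed formula is positive and its witnesses are successors of $x$, so $K$ is closed.

Let $H$ be the disjoint union of one copy of each finite $K_4$-free graph without isolated vertices, viewed as a symmetric irreflexive frame. Obtain $F$ by adding a root $r$ with an edge to every vertex of $H$. Then $H\in K$ and $F\notin K$.

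A sentence valid on $K$ is valid on $H$, so on $F$ it can fail only at $r$. It therefore suffices to show that any one-variable sentence $\varphi$ true at $r$ in a constant-domain model $M$ on $F$ is satisfiable on a frame in $K$.

Let $\Phi$ consist of the subformulas of $\varphi$ and the formulas $x=c$ for constants $c$ in $\varphi$. Put $N=2^{|\Phi|}$ and
$$\operatorname{tp}(u,d)=\{\psi\in\Phi:M,u\models\psi(d)\}.$$
Say that $s,s'\subseteq\Phi$ *fit* if, for all $\Diamond\psi\in\Phi$, we have $\psi\in s\Rightarrow\Diamond\psi\in s'$ and $\psi\in s'\Rightarrow\Diamond\psi\in s$. The types of one individual at adjacent vertices of $H$ fit.

Colour each $u\in H$ by the set
$$\{(\operatorname{tp}(r,d),\operatorname{tp}(u,d)):d\in D\}.$$
There are finitely many colours. Let $J$ consist of a triangle-free graph $J_0$ of chromatic number greater than $N$, together with a vertex $a$ adjacent to all of $J_0$. Since $J$ is $K_4$-free, Folkman's theorem gives a monochromatic copy of $J$ in $H$. Identify $J$ with this copy.

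Let $D'$ be the set of tuples $\bar d\in D^4$ such that the four types $\operatorname{tp}(r,d_i)$ are equal, and $\operatorname{tp}(a,d_i)$ fits $\operatorname{tp}(a,d_j)$ whenever $i\ne j$.

*Each projection $D'\to D$ is onto.* Fix $d\in D$. By the choice of $J_0$, it has adjacent vertices $b,b'$ with $\operatorname{tp}(b,d)=\operatorname{tp}(b',d)$. Call this type $s$. It fits itself, and it fits $\operatorname{tp}(a,d)$. Since $a$ and $b$ have the same colour, some $d'$ has $\operatorname{tp}(r,d')=\operatorname{tp}(r,d)$ and $\operatorname{tp}(a,d')=s$. Any tuple with $d$ in one coordinate and $d'$ in the others lies in $D'$.

Let $G$ consist of four copies $H\times\{i\}$ of $H$, a root $r$ with an edge to all their vertices, and additional edges from $(a,i)$ to $(a,j)$ for $i\neq j$. Then $G\in K$.

Define a model $M'$ on $G$ with constant domain $D'$. At $(u,i)$, evaluate predicates on $i$-th coordinates as in $(M,u)$. At $r$, evaluate them on first coordinates as in $(M,r)$. Interpret $c$ as $(c,c,c,c)$. This tuple is in $D'$: some tuple in $D'$ has first coordinate $c$, and $x=c$ belongs to $\Phi$.

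We claim that, for $\psi\in\Phi$ and $\bar d\in D'$,
$$M',(u,i)\models\psi(\bar d)\iff\psi\in\operatorname{tp}(u,d_i),\qquad
M',r\models\psi(\bar d)\iff\psi\in\operatorname{tp}(r,d_1).$$
We argue by induction. The case $x=c$ holds because one coordinate of $\bar d$ equals $c$ iff all do. The other atomic cases and the Boolean cases are immediate. The quantifier case follows from surjectivity of the projections.

For $\Diamond\psi$ at $r$, use the equality of the four root types. Elsewhere only the additional edges need attention. If $\psi\in\operatorname{tp}(a,d_j)$ and $j\ne i$, then $\Diamond\psi$ already belongs to $\operatorname{tp}(a,d_i)$, because the types fit. This proves the claim, and so $M',r\models\varphi$. ∎

## 5. Varying and expanding domains

For $F=(W,R)$, let $F^\sharp$ be the expansion of $F$ by all finitary relations on $W$ and by a constant for each element.

**Definition.** A *limit morphism from $G$ onto $F$* assigns to each world $v$ of $G$ an elementary extension $A_v\succeq F^\sharp$ and a point $h_v\in A_v$, subject to three conditions.

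- **Forth.** If $uRv$ in $G$, then $A_u\preceq A_v$ and $A_v\models R(h_u,h_v)$.
- **Back.** For each first-order $\theta$ and each $\bar a$ in $A_u$, if $A_u\models\exists y(R(h_u,y)\wedge\theta(y,\bar a))$, then $A_v\models\theta(h_v,\bar a)$ for some successor $v$ of $u$.
- **Onto.** Every element of $W$ is $h_v$ for some $v$.

We then call $F$ a *limit image* of $G$. When every $A_v$ equals $F^\sharp$, this is exactly a surjective bounded morphism.

**Lemma 2.** Limit images preserve validity, both with varying and with expanding domains.

*Proof.* Let $(A_v,h_v)$ be a limit morphism from $G$ onto $F$. If $W$ is finite, then every $A_v$ equals $F^\sharp$, and we have a bounded morphism. So assume $W$ is infinite.

Let $\varphi$ fail at $w$ in a model $M$ on $F$. By the Löwenheim–Skolem theorem we may assume $D\subseteq W$. Then the relations "$a\in D_u$" and "$P\bar a$ holds at $u$" have symbols in $F^\sharp$, so standard translations can be read as formulas of $F^\sharp$.

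Define a model $M'$ on $G$ with $D'=\bigcup_vA_v$ and
$$D'_v=\{a\in A_v:A_v\models a\in D_{h_v}\}.$$
Make $P\bar a$ true at $v$ iff $\bar a$ lies in $A_v$ and $A_v\models P^{st}(h_v,\bar a)$. Interpret constants as in $M$. Each $D'_v$ is nonempty by elementarity. If $M$ has expanding domains, so does $M'$, by Forth and elementarity.

For $\bar a$ in $A_v$ we show by induction that
$$M',v\models\psi(\bar a)\iff A_v\models\psi^{st}(h_v,\bar a).$$
Only $\Diamond$ needs comment. Suppose a successor $v'$ of $v$ satisfies $\psi(\bar a)$. By induction and Forth, $A_{v'}\models(\Diamond\psi)^{st}(h_v,\bar a)$, and this transfers to $A_v\preceq A_{v'}$. The converse follows from Back applied to $\psi^{st}$.

Finally, choose $v$ with $h_v=w$. Then $\varphi$ fails at $v$ in $M'$. ∎

**Proof of Theorem B(1).** Necessity of the closure conditions follows from Lemma 2 and Section 2.

Conversely, assume these conditions, and let $\Lambda$ be the set of sentences valid on $K$ with varying domains. Suppose $F$ validates $\Lambda$ with constant domains. We show that $F\in K$. It follows that $\Lambda$ defines $K$ in all four semantics.

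Let $M$ be the model on $F$ with constant domain $W$ in which every world carries the structure $F^\sharp$, and in which one further predicate $P$ holds of $a$ at $u$ iff $a=u$.

Fix $w\in W$. Every sentence true at $(M,w)$ is satisfiable on a frame in $K$; otherwise its negation, after renaming its finitely many symbols, would belong to $\Lambda$. Taking an ultraproduct, we get a varying-domain model of the whole theory of $(M,w)$, at a world $v_0$ of a frame $G^w\in K$. By passing to a subframe, we may assume that $v_0$ generates $G^w$.

If $\psi$ holds at all worlds of $M$, then every $\Box^m\psi$ holds at $v_0$, so $\psi$ holds throughout $G^w$. This applies to the following sentences, where $c$ and $\theta$ range over the constants and first-order formulas of $F^\sharp$:

1. $\exists x(x=c)$, the sentences of $\operatorname{Th}(F^\sharp)$, and $\exists!x\,Px$;
2. $\forall x\,\Box\exists y(x=y)$ and $\forall\bar x(\theta(\bar x)\to\Box\theta(\bar x))$;
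3. $\forall x\big(Px\to\Box\forall y(Py\to Rxy)\big)$;
4. $\forall x\forall\bar z\big(Px\wedge\exists y(Rxy\wedge\theta(y,\bar z))\to\Diamond\exists y(Py\wedge\theta(y,\bar z))\big)$.

Identify each element of $W$ with the value of its constant. Let $A_v$ be the structure that the world $v$ induces on $D_v$ in the signature of $F^\sharp$. By item 1, $A_v\succeq F^\sharp$, and a unique $h_v\in D_v$ satisfies $P$ at $v$. Items 2 and 3 give Forth, and item 4 gives Back. Moreover $h_{v_0}=w$, since $P$ holds of the constant for $w$ at $(M,w)$.

Together these families form a limit morphism from $\biguplus_{w\in W}G^w$ onto $F$. Hence $F\in K$. ∎

**Proof of Theorem B(2).** Let $K$ be axiomatized by $\forall x\exists y\forall z(Rxz\to Rzy)$. With constant domains, $K$ is defined by
$$\Box\Box\exists xPx\to\exists x\,\Box\Diamond Px.$$
For validity at a world with successors, choose an individual satisfying $P$ at their common successor. At a world without successors the consequent is trivially true. For the converse, take $D=W$ and let $Pa$ hold exactly at $a$. In particular, $K$ is closed.

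Let $F$ have worlds $r,t,z_i,y_i$ for $i<\omega$, and edges
$$r\to z_i,\qquad z_i\to y_j\ \ (j\ge i),\qquad y_j\to t,\qquad t\to t.$$
The $z_i$ have no common successor, so $F\notin K$. Obtain $G$ by adding a world $y_\infty$, with edges $z_i\to y_\infty$ for all $i$ and $y_\infty\to t$. Then $G\in K$: the witness is $y_\infty$ at $r$, and $t$ at every other world.

By compactness there are $A\succeq F^\sharp$ and $e\in A$ with $A\models R(z_i,e)$ for all $i$. By elementarity, $t$ is the unique successor in $A$ of both $e$ and $t$.

Put $A_{y_\infty}=A_t=A$, and $A_v=F^\sharp$ for all other $v$. Put $h_{y_\infty}=e$, and $h_v=v$ for all other $v$. Forth and Onto are immediate. Back holds at $y_\infty$ and at $t$ because the only possible witness is $t$. At any other world $u$, a witness in $A_u=F^\sharp$ is itself a successor of $u$ in $G$, and Back follows by elementarity.

So $F$ is a limit image of $G$. By Lemma 2, $K$ is not definable with varying or expanding domains. ∎

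The sentence $\Diamond\forall x(\Box Px\to Px)$ from [15] defines, in all four semantics, the class of frames in which every world has a reflexive successor. That class is not propositionally definable. The definable elementary classes therefore form the following hierarchy:
$$\text{propositional}\ \subsetneq\ \text{varying}=\text{expanding}\ \subsetneq\ \text{shrinking}=\text{constant}.$$

## 6. The Lindström theorem

A *configuration* is a pair $(u,\bar a)$ consisting of a world and a finite tuple of individuals. There are two kinds of move. A $\Diamond$-move replaces $u$ by a successor, and an $\exists$-move appends an element of $D_u$ to $\bar a$.

As in [15], a *bisimulation* relates configurations of equal length that satisfy the same atomic formulas, in such a way that each move on either side can be matched by a move of the same kind on the other. Pointed models $(M,w)$ and $(M',w')$ are *bisimilar* if some bisimulation relates $(w,\emptyset)$ to $(w',\emptyset)$.

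In [12, 15], TUP is used to obtain saturated models as unions of chains. The next lemma obtains enough saturation from one application of compactness.

**Lemma 3.** For every finite signature $\sigma$ there is a set $\Sigma$ of at most $\mathfrak c$ FML sentences, in a larger signature, with the following properties.

(a) Let $\Sigma_0\subseteq\Sigma$ be finite. Every $\sigma$-model in which each world has at most one predecessor has an expansion satisfying $\Sigma_0$ at all worlds.

(b) If two pointed models of $\Sigma$ satisfy the same $\sigma$-sentences, then their $\sigma$-reducts are bisimilar.

*Proof.* A *chain* is a sequence $\gamma=(\gamma_m)_{m<\omega}$ of $\sigma$-formulas in which each $\gamma_{m+1}$ has the form $\gamma_m\wedge\psi$. For each $n\ge0$, consider all pairs $(\mathsf E,\gamma)$ of one of two forms:

- $\mathsf E$ is $\Diamond$, and $\gamma$ is a chain with free variables among $x_1,\dots,x_n$;
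- $\mathsf E$ is $\exists x_{n+1}$, and $\gamma$ is a chain with free variables among $x_1,\dots,x_{n+1}$.

For each $n$ and each such pair, take a new predicate, and let $s$ be this predicate applied to the listed variables. Let $\mathsf A$ be the dual of $\mathsf E$. The *selector axioms* are
$$\mathsf E\gamma_m\ \to\ \big(\mathsf Es\wedge\mathsf A(s\to\gamma_m)\big)\qquad(m<\omega).\tag{6}$$
Let $\Sigma$ consist of these axioms under all prefixes
$$\Box^{k_0}\forall x_1\Box^{k_1}\cdots\forall x_n\Box^{k_n}\qquad(k_0,\dots,k_n\ge0).$$
There are countably many $\sigma$-formulas, so $|\Sigma|\le\mathfrak c$.

(a) Let $N$ bound the indices $m$ occurring in $\Sigma_0$. We interpret each new predicate separately. For each configuration $(u,\bar a)$ of length $n$, its *candidates* are the configurations obtained from it by one $\mathsf E$-move.

If some candidate satisfies $\gamma_0$, choose a candidate that satisfies $\gamma_m$ for the largest possible $m\le N$. Make $s$ true of this candidate and of no other. If no candidate satisfies $\gamma_0$, make $s$ false of all candidates.

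Distinct configurations have disjoint sets of candidates. For $\Diamond$-moves this is the hypothesis on predecessors. So the choices do not conflict, and (6) holds at every configuration for all $m\le N$.

(b) Call a configuration *reachable* if it arises by finitely many moves from the distinguished world with the empty tuple. The prefixes ensure that (6) holds at every reachable configuration of length $n$.

Relate two reachable configurations of equal length if they satisfy the same $\sigma$-formulas. The initial configurations are related by hypothesis. Given a related pair, make an $\mathsf E$-move on one side. Enumerate the $\sigma$-formulas true of the resulting configuration, and let $\gamma_m$ be the conjunction of the first $m+1$ of them.

Each $\mathsf E\gamma_m$ holds before the move, and hence also on the other side. By (6), some $\mathsf E$-move on that side leads to a configuration satisfying $s$, and this configuration satisfies every $\gamma_m$. So the new configurations are related, and the relation is a bisimulation. ∎

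**Lemma 4.** In a $\mathfrak c$-compact, bisimulation-invariant abstract extension of FML, let $\varphi$ be a sentence with finite signature $\sigma$. Then any two pointed $\sigma$-models with the same FML theory agree on $\varphi$.

*Proof.* Suppose $(M,w)\models\varphi$ and $(M',w')\models\neg\varphi$, and that both have FML theory $T$.

Unravel $M$: the new worlds are all nonempty finite paths in $M$, the successors of a path are its one-step extensions, and each path carries the domain and predicates of its last world. Each world now has at most one predecessor. Unravelling preserves each of the four domain conditions, and the one-point path at $w$ is bisimilar to $w$.

By invariance and Lemma 3(a), $T\cup\Sigma\cup\{\varphi\}$ is finitely satisfiable, so it has a model. In the same way, $T\cup\Sigma\cup\{\neg\varphi\}$ has a model. By Lemma 3(b), the $\sigma$-reducts of these models are bisimilar. This contradicts invariance. ∎

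**Proof of Theorem C(1).** Let $\varphi$ have finite signature $\sigma$. By Lemma 4 and compactness, every model of $\varphi$ satisfies some FML $\sigma$-sentence that entails $\varphi$. So the countable set consisting of $\varphi$ and the negations of all such sentences is unsatisfiable. By compactness again, $\varphi$ is equivalent to a finite disjunction of them. ∎

Abstract extensions of other logics are defined in the same way as for FML.

**Corollary 5.** None of the following logics has a proper $\mathfrak c$-compact abstract extension with the stated invariance:

1. basic modal logic, with bisimulation;
2. modal logic with the global modality, with global bisimulation;
3. relational two-variable first-order logic, with equivalence in the infinite two-pebble game;
4. the relational guarded fragment, with guarded bisimulation.

*Proof.* It suffices to supply the set $\Sigma$ of Lemma 3 in each case.

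For 1, take $\mathsf E=\Diamond$, let $s$ be a proposition letter, and use the prefixes $\Box^k$.

For 2, also let $\mathsf E$ be the global diamond, and prefix all axioms with the global box. The unravelling above uses paths starting at every world, so it is globally bisimilar to the original model.

For 3, let $\mathsf E$ be $\exists x$ or $\exists y$. Use chains of two-variable formulas, let $s=S(x,y)$, and take universal closures.

For 4, let $\mathsf E\psi$ be $\exists\bar y(\alpha(\bar x,\bar y)\wedge\psi)$, where $\alpha$ is a $\sigma$-atom, possibly an equality, with exactly the displayed variables. Use chains of guarded formulas with free variables among $\bar x,\bar y$, and let $s=S(\bar x,\bar y)$. Prefix (6) with $\forall\bar x\bar y(\alpha\to\cdots)$. The result is guarded. It is equivalent to the universal closure of (6), since (6) is vacuous when no $\bar y$ satisfies $\alpha$.

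In 3 and 4, different values of the parameters give disjoint sets of candidate tuples, so the proof of (a) works in every structure, without unravelling.

In all four cases, the moves of the relevant game are given by the listed operators $\mathsf E$. For a guarded move, $\alpha$ guards the new set and $\bar x$ lists its intersection with the old one. So the proof of (b) shows that agreement on all $\sigma$-formulas of the logic is a back-and-forth system of the required kind. The proofs of Lemma 4 and Theorem C(1) now apply. ∎

## 7. The compactness cardinal is optimal

**Proof of Theorem C(2).** Define the *trace* of a world $u$ to be
$$\{m\ge1:u\models\Diamond^m\Box\bot\}.$$
Every set $X$ of positive integers is a trace: attach to a root one chain of length $m$ for each $m\in X$.

Extend FML by a logical atom $q$, which is true at $u$ iff every set of positive integers is the trace of some successor of $u$. Close under all formation rules of FML, and call the result $L$.

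Traces are determined by FML sentences, so bisimulations preserve $q$. By induction they preserve all formulas of $L$. The sentence $q$ is satisfiable but has no countable model, so $L$ is a proper extension of FML.

Let $\aleph_0\le\kappa<\mathfrak c$, and let $\Gamma$ be a finitely satisfiable set of at most $\kappa$ sentences of $L$. We work in the signature of $\Gamma$. Let $\beta_{X,m}$ be the FML sentence saying that the trace agrees with $X$ on $\{1,\dots,m\}$.

Read $q$ temporarily as an ordinary nullary predicate. Then $\Gamma$, together with all sentences
$$\Box^k(q\to\Diamond\beta_{X,m}),$$
is a finitely satisfiable FML theory. Let $(M,w)$ be a model of it that is $\omega$-saturated as a two-sorted structure. By saturation, every world reachable from $w$ that satisfies the predicate $q$ has successors of every trace. It remains to ensure that the other worlds do not.

We build a tree. Each node $p$ receives a world $\pi(p)$ of $M$ and a set $C_p\subseteq D$ of size at most $\kappa$. The root receives the world $w$.

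Given $\pi(p)$, choose $C_p$ to contain the values of the constants and the set assigned to the parent of $p$, if there is one. Require also that $C_p\cap D_{\pi(p)}$ contain a witness for each formula $\exists x\psi(x,\bar a)$ true at $\pi(p)$ with $\bar a$ in $C_p$. This is achieved by closing under witnesses in $\omega$ steps.

For each formula $\Diamond\psi(\bar a)$ true at $\pi(p)$ with $\bar a$ in $C_p$, give $p$ one child, labelled by a witnessing successor of $\pi(p)$. This creates at most $\kappa$ children. If $\pi(p)$ satisfies the predicate $q$, also give $p$ one child for each trace, labelled by a successor with that trace.

Make the tree a model $M'$ with the same set $D$ and the same constants. Give $p$ the domain $C_p\cap D_{\pi(p)}$, which is nonempty, and the predicates of $\pi(p)$. The sets $C_p$ increase along branches, so induction on formulas gives
$$M',p\models\psi(\bar a)\iff M,\pi(p)\models\psi(\bar a)\qquad(\bar a\text{ in }C_p).$$
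In particular, $\pi$ preserves traces.

A node satisfying the predicate $q$ therefore has successors of every trace. Any other node has at most $\kappa<\mathfrak c$ successors, and so misses some trace. Hence the predicate $q$ has its intended meaning throughout $M'$, and the root satisfies $\Gamma$ in $L$. Under the convention $D=\bigcup_uD_u$, add one isolated world with domain $D$. ∎
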